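# Two substitutions for non-uniqueness in the Calderón problem with disjoint data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daudé, Kamran and Nicoleau constructed non-isometric metrics on two- and three-dimensional cylinders with the same Dirichlet-to-Neumann data on disjoint sets. We prove their two main theorems by writing the solutions for the new metric directly in terms of those for the old one. In dimension two, one integration by parts replaces separation of variables, the theory of entire functions and the description of isospectral potentials. In dimension three, the substitution is division by a function.

## 1. Statements and earlier work

Let $M=[0,1]\times\mathbb T^{n-1}$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. Its boundary components are $\Gamma_0=\{x=0\}$ and $\Gamma_1=\{x=1\}$. Fix disjoint nonempty open sets $\Gamma_D,\Gamma_N\subset\partial M$ and a frequency $\lambda\in\mathbb R$, written $\lambda^2$ in [1].

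If $\lambda$ is not a Dirichlet eigenvalue of $-\Delta_g$, the partial Dirichlet-to-Neumann map is
$$
\psi\longmapsto \partial_\nu u|_{\Gamma_N},\qquad (\Delta_g+\lambda)u=0,\quad u|_{\partial M}=\psi ,
$$
for $\psi\in H^{1/2}(\partial M)$ supported in $\Gamma_D$. Two metrics have **the same data** if $\lambda$ is a Dirichlet eigenvalue of neither and their partial maps agree. Throughout, $f$ and $h$ are smooth positive functions of $x\in[0,1]$.

**Theorem A.** *Let $n=2$ and $g=f\,(dx^2+dy^2)$. Suppose that $\lambda\neq0$ is not a Dirichlet eigenvalue of $-\Delta_g$, and that $\Gamma_D,\Gamma_N$ lie in different boundary components. There are explicit smooth positive functions $c_a(x)$, parametrized continuously by an infinite-dimensional convex set $\mathcal A$, such that $c_a(0)=c_a(1)=1$ and $c_ag$ has the same data as $g$. No two of the metrics $g$ and $c_ag$, $a\in\mathcal A$, are isometric.*

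For the second theorem, let $\Gamma_D\subset\Gamma_i$ and $\Gamma_N\subset\Gamma_j$ with $i,j\in\{0,1\}$. Call $c(x)$ *admissible* if it is smooth, positive and strictly monotone, and
$$c(i)=c(j)^3 .$$
This says that $c(i)=1$ if $i=j$, and that $c(i)=c(j)^3\ne1$ if $i\ne j$. These are the four cases listed in [1].

**Theorem B.** *Let $n=3$, and consider metrics $g=f\,(dx^2+dy^2)+h\,dz^2$.*

1. *For every $\lambda\in\mathbb R$ there are infinitely many pairs $(g,cg)$ of non-isometric metrics with the same data and with $c$ admissible.*
2. *If $\lambda=0$, then for every $g$ there are explicit admissible functions $c_a$, $a>0$, such that $c_ag$ has the same data as $g$. No two of the metrics $g$ and $c_ag$ are isometric. If $i\neq j$, then $c_a>1$ on $[0,1]$.*

### Previous proofs

These statements contain Theorems 1.1 and 1.2 of Daudé, Kamran and Nicoleau [1], in the numbering of the 2015 preprint.

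In dimension two, [1] expands in Fourier modes and expresses each mode of the data through a Sturm–Liouville characteristic function. Complex asymptotics and Hadamard factorization show that this function depends only on a Dirichlet spectrum. The examples then come from the Pöschel–Trubowitz description of isospectral potentials [10]. A theorem of Lionheart [8] excludes isometries that fix $\Gamma_D\cup\Gamma_N$. The later treatment of warped cylinders in [2, 3] also uses separation of variables and inverse spectral theory. I know of no other proof of the two-dimensional theorem.

In dimension three, [1] again separates variables. A shorter argument, based on conformal rescaling, is given in [2, Proposition 2.1]. It assumes that $c=1$ on $\Gamma_D\cup\Gamma_N$, which excludes the cases $i\ne j$ of Theorem B. It gives no new examples in dimension two [3, Section 2].

More recent counterexamples concern other problems: full boundary data with a zeroth-order term [4], and wave data on closed manifolds [11].

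### What is new

The main contribution is the proof of Theorem A. Beyond calculus and the basic theory of the Dirichlet problem, it needs only an orthonormal sequence of Sturm–Liouville eigenfunctions.

It also gives slightly more than [1]. There, smoothness and positivity are verified along countably many curves of metrics. Here infinitely many parameters vary at once, and the metrics are pairwise non-isometric under all diffeomorphisms.

The substitution itself is the classical transformation operator of Gel'fand and Levitan [5], familiar from the double commutation method [6]. The action of related transformations on Dirichlet-to-Neumann maps was studied in [9]. Our point is that this operator can be applied directly to the PDE, where it visibly preserves the measured boundary values. We prove every property of it that we use.

For Theorem B, we use the rescaling of [2] and the choices of conformal factor made in [1]. We add a normalization that treats all four cases at once, and we check that $\lambda$ avoids both spectra.

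### Conventions

The reflection $x\mapsto1-x$ preserves both classes of metrics, so we assume that
$$\Gamma_N\subset\Gamma_0 .$$
By linearity and density, it suffices to consider real $\psi\in C_c^\infty(\Gamma_D)$. Solutions are then smooth up to the boundary. A prime denotes $\partial_x$.

## 2. Proof of Theorem A

Put $Q=\lambda f$. The equation $(\Delta_g+\lambda)u=0$ is $Lu=0$, where
$$L=\partial_x^2+\partial_y^2+Q .$$

### The substitution

Choose real functions $\phi_1,\phi_2,\dots$, orthonormal in $L^2(0,1)$, with
$$\phi_k''+Q\phi_k=\kappa_k\phi_k,\qquad \phi_k(0)=\phi_k(1)=0 .$$
Let $a=(a_k)$ be a real sequence with $\|a\|:=\sum_k|a_k|\,\|\phi_k\|_{C^k}<\infty$. Then
$$v(x)=(a_k\phi_k(x))_{k\ge1}$$
is a smooth $\ell^2$-valued function. It satisfies $v''+Qv=Kv$, where $K=\operatorname{diag}(\kappa_k)$. Define
$$
\Theta(x)=I+\int_0^x v(s)v(s)^{\mathsf T}\,ds,\qquad r=\Theta^{-1}v,\qquad b=\langle r,v\rangle .
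$$
The inverse exists and is smooth because $\Theta\ge I$. Finally, set
$$
Q_a=Q+2b',\qquad L_a=\partial_x^2+\partial_y^2+Q_a,
$$
$$
Tu=u-\langle r,U\rangle,\qquad\text{where}\quad U(x,y)=\int_0^x v(s)\,u(s,y)\,ds .
$$

On a first reading, take only one $a_k$ to be nonzero. Then $v$, $r$, $\Theta$ and $K$ may be treated as scalars.

**Lemma 1.** *Let $u\in C^\infty(M)$ vanish on $\Gamma_0$. Then*
$$
Tu=u\ \text{ on }\partial M,\qquad (Tu)'=u'\ \text{ on }\Gamma_0,\qquad L_aTu=TLu .
$$

*Proof.* The first two assertions hold because $r$ vanishes at both ends and $U$ vanishes at $x=0$.

The equation $\Theta r=v$ says that
$$
r(x)=v(x)-\int_0^x v(s)\,\langle v(s),r(x)\rangle\,ds ,
$$
that is, $r_k=Tv_k$ for every $k$. Since $Kv=v''+Qv$ is continuous with values in $\ell^2$, both $Kr$ and $KU$ take values in $\ell^2$. Put $e=r''+Q_ar-Kr$.

The product rule and integration by parts give, respectively,
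$$
\begin{aligned}
L_a\langle r,U\rangle&=\langle r''+Q_ar,\,U\rangle+2\langle r',v\rangle u+\langle r,\;U_{yy}+vu'+v'u\rangle,\\
\int_0^x v\,Lu\,ds&=KU+U_{yy}+vu'-v'u .
\end{aligned}
$$
There is no boundary term at $x=0$, since $u$ and $v$ vanish there. Pair the second line with $r$ and subtract it from the first. The right side becomes $\langle e,U\rangle+2b'u$. Since $L_a-L=2b'$, we obtain
$$
L_aTu-TLu=-\langle e,U\rangle. \tag{1}
$$

Now apply (1) to $u=v_k(x)$. Since $Tv_k=r_k$ and $Lv_k=\kappa_kv_k$, the left side is $e_k$. The right side is $-((\Theta-I)e)_k$. Hence $\Theta e=0$, so $e=0$, and (1) is the third assertion. ∎

### The data agree

For a small $\delta>0$, let
$$
\mathcal A=\{a:\ \|a\|<\delta,\ a_k>0\text{ for all }k\},\qquad c_a=\frac{Q_a}{Q}=1+\frac{2b'}{\lambda f}.
$$
The set $\mathcal A$ is convex. It is infinite-dimensional, since with each $a$ it contains the cube $\prod_k[a_k/2,a_k]$. The function $c_a$ is smooth and depends continuously on $a$.

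From $(\Theta^{-1})'=-rr^{\mathsf T}$ we get
$$b'=2\langle r,v'\rangle-b^2 .$$
Thus $c_a(0)=c_a(1)=1$. Since $|r|\le|v|$, we also have $|b'|\le2\|a\|^2+\|a\|^4$. So for small $\delta$ the function $c_a$ is positive, and $L_a=L+2b'$ is invertible under Dirichlet conditions because $L$ is. The equation $(\Delta_{c_ag}+\lambda)u=0$ is $L_au=0$.

Let $Lu=0$, with boundary value $\psi$ supported in $\Gamma_1$. By Lemma 1, $Tu$ is the solution for $c_ag$ with boundary value $\psi$, and it has the same $x$-derivative as $u$ on $\Gamma_0$. The unit normals agree there, since $c_a(0)=1$. Hence $g$ and $c_ag$ have the same data.

### The metrics are not isometric

Let $a,\hat a\in\mathcal A\cup\{0\}$, noting that $c_0g=g$. Suppose that $\Phi^*(c_ag)=c_{\hat a}g$ for a diffeomorphism $\Phi$ of $M$.

The coordinate $x$ is harmonic for both metrics. So $x\circ\Phi$ is harmonic, and equals $0$ on one boundary circle and $1$ on the other. It is therefore $x$ or $1-x$. Since $|dx|^2_{c_ag}=\lambda/Q_a$, it follows that
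$$
Q_{\hat a}(x)\equiv Q_a(x)\qquad\text{or}\qquad Q_{\hat a}(x)\equiv Q_a(1-x). \tag{2}
$$

To distinguish the potentials, we use the ratio of the end slopes of an eigenfunction, as in [10]. The identity $e=0$ says that $r_k''+Q_ar_k=\kappa_kr_k$. At both ends we have $r=0$ and $r'=\Theta^{-1}v'$. Also $\Theta(0)=I$ and, by orthonormality, $\Theta(1)=\operatorname{diag}(1+a_k^2)$. Thus, for $a\in\mathcal A$,
$$
\frac{r_k'(0)}{r_k'(1)}=(1+a_k^2)\rho_k,\qquad\text{where }\ \rho_k=\frac{\phi_k'(0)}{\phi_k'(1)}\ne0 .
$$
For $a=0$ the same formula holds with $\phi_k$ in place of $r_k$.

A Dirichlet eigenfunction with eigenvalue $\kappa_k$ is unique up to a scalar. So this ratio depends only on the potential, and reflecting the potential inverts it.

The first case of (2) therefore gives $a=\hat a$. The second gives
$$\rho_1^2(1+a_1^2)(1+\hat a_1^2)=1 .$$
If $\rho_1^2<1$, this is impossible for small $\delta$. If $\rho_1^2\ge1$, it forces $a_1=\hat a_1=0$, and hence $a=\hat a=0$. Theorem A is proved. ∎

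## 3. Proof of Theorem B

**Lemma 2.** *Suppose that $\lambda$ is not a Dirichlet eigenvalue of $-\Delta_g$. Let $w(x)$ be smooth and positive, with $w(i)=w(j)^3$ and*
$$
(\sqrt h\,w')'=\lambda f\sqrt h\,(w^5-w). \tag{3}
$$
*Then $g$ and $\tilde g=w^4g$ have the same data.*

*Proof.* Equation (3) says that $\Delta_gw=\lambda(w^5-w)$. In dimension three,
$$\Delta_{\tilde g}=w^{-6}\operatorname{div}_g(w^2\nabla_g\,\cdot\,).$$
By the quotient rule,
$$
(\Delta_{\tilde g}+\lambda)\frac uw=\frac{w\Delta_gu-u\Delta_gw}{w^6}+\lambda\frac uw=w^{-5}(\Delta_g+\lambda)u .
$$
In particular, $\lambda$ is not a Dirichlet eigenvalue of $-\Delta_{\tilde g}$.

Let $u$ be the solution for $g$ with boundary value $\psi$ supported in $\Gamma_D\subset\Gamma_i$. Then $\tilde u=w(i)\,u/w$ is the solution for $\tilde g$ with the same boundary value. On $\Gamma_N$ we have $u=0$ and $\tilde\nu=w(j)^{-2}\nu$, so
$$\partial_{\tilde\nu}\tilde u=w(i)\,w(j)^{-3}\,\partial_\nu u=\partial_\nu u. \qquad ∎$$

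Recall that $j=0$. For $a>0$, put
$$
(\alpha,\beta)=\begin{cases}(1,\ 1+a)&\text{if } i=0,\\ (1+a,\ (1+a)^3)&\text{if } i=1.\end{cases}
$$
If $w$ is smooth, with $w'>0$, $w(0)=\alpha$ and $w(1)=\beta$, then $c=w^4$ is admissible. Moreover $w>1$ for $x>0$, so
$$\operatorname{Vol}(cg)=\int_Mw^6\,dV_g>\operatorname{Vol}(g).$$
Thus $g$ and $cg$ are not isometric. It remains to satisfy (3).

**Part 1: solve (3) for $h$.** Fix such a $w$, for instance the affine one. For any $f$, equation (3) holds with
$$
\sqrt h=\frac1{w'}\exp\Big(\lambda\int_0^x\frac{f\,(w^5-w)}{w'}\,ds\Big).
$$
Let $\max f\to0$. Then $h$ stays between fixed positive constants. By Poincaré's inequality in $x$, the first Dirichlet eigenvalue of $-\Delta_g$ is at least
$$\frac{\pi^2\min\sqrt h}{\max(f\sqrt h)},$$
which tends to infinity. So Lemma 2 applies whenever $\max f$ is small enough. Since $\operatorname{Vol}(g)\to0$, we obtain infinitely many pairs, even up to isometry.

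**Part 2: solve (3) for $w$.** Let $\lambda=0$, which is never a Dirichlet eigenvalue, and let $f,h$ be arbitrary. Take
$$
w_a=(1-\xi)\alpha+\xi\beta,\qquad \xi(x)=\frac{\int_0^xh^{-1/2}\,ds}{\int_0^1h^{-1/2}\,ds},\qquad c_a=w_a^4 .
$$
Then $\sqrt h\,w_a'$ is a positive constant, so Lemma 2 applies. For $x>0$, the value $w_a(x)$ is strictly increasing in $a$. The metrics $c_ag$ therefore have distinct volumes. If $i\ne j$, then $w_a\ge1+a>1$ everywhere. Theorem B is proved. ∎

**Remark on the hypothesis.** Theorem 1.2 of [1] begins with arbitrary disjoint sets, but its list of cases and its proof take each set inside one boundary component, as we have done. This restriction cannot be dropped. Let
$$\Gamma_D=\partial M\cap\{0<y<\pi\},\qquad \Gamma_N=\partial M\cap\{-\pi<y<0\},$$
and suppose that $g$ and $c(x)g$ have the same data.

Consider the difference of their Dirichlet-to-Neumann maps from $\Gamma_0$ to $\Gamma_0$, acting on functions of $y$ alone. By translation invariance, it is convolution with a distribution on $\mathbb T$. Equality of the data forces this distribution to be supported at $0$, so its Fourier multiplier is a polynomial in $m\in\mathbb Z$.

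On the other hand, the principal symbol of a Dirichlet-to-Neumann map is the length of the covector [7], whatever the frequency. The multiplier is therefore
$$(c(0)^{-1/2}-1)\,f(0)^{-1/2}\,|m|+O(1).$$
Hence $c(0)=1$. Likewise $c(1)=1$, so $c$ is not strictly monotone.
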